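\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\title{Free generalized pre-Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A linear map $\Phi:A\otimes A\longrightarrow A\otimes A$ determines a generalized pre-Lie identity, as well as grafting products on rooted trees with edges typed by $A$. By a theorem of Foissy, these products satisfy the identity exactly when $\Phi$ obeys a braid equation and a commutation relation, and the trees then form a free algebra.

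We give a short, self-contained proof of this theorem. Both directions of the equivalence come from one formula, which expresses the defect of the pre-Lie identity through the defects of the two axioms. Freeness is obtained by sorting words of left multiplications, with no brace operation or enveloping algebra. The proof works over any field, and one generator is enough to force the axioms.
\end{abstract}

\noindent\textbf{\textit{Keywords.}} Pre-Lie algebras; typed rooted trees; pentagon equation.

\noindent\textbf{\textit{AMS classification.}} 17D25, 18M60, 05C05.

\tableofcontents

\section*{Introduction}

Several versions of pre-Lie algebras with a collection of products have been studied in the last years, and their free objects are all built on rooted trees. With a single product, this is the theorem of Chapoton and Livernet \cite{CL}, also found by Dzhumadil'daev and L\"ofwall \cite{DL}. Trees with typed edges play the same role for \emph{matching} pre-Lie algebras \cite{FoissyTyped,ZGG} and for \emph{family} pre-Lie algebras \cite{MZ}.

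Foissy \cite{Foissy} gathers these cases in the notion of a $\Phi$-pre-Lie algebra, where the products are indexed by a vector space $A$ and the identity depends on a linear map $\Phi:A\otimes A\longrightarrow A\otimes A$. For a set $\calD$, he defines grafting products on the space $\g_{A,\calD}$ of $\calD$-decorated and $A$-typed rooted trees. His main result \cite[Theorem 2.2]{Foissy} says that $\g_{A,\calD}$ is $\Phi$-pre-Lie exactly when $(A,\Phi)$ is a linear commutative extended diassociative semigroup, or $\ell$CEDS, and that it is then free.

In \cite{Foissy}, each direction of the equivalence is obtained from its own expansion of iterated graftings in Sweedler's notation. For freeness, the reader is referred to the arguments of \cite{CL,FoissyTyped}. These arguments, like those of \cite{MZ,OG}, define the required morphism tree by tree. One then has to imitate in the target algebra the grafting of $k$ trees on a root, by a recursively defined operation, and to prove that this operation is symmetric. This is done by a double ungrafting in \cite{CL}, and through the Guin--Oudom construction in \cite{FoissyTyped}.\\

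The present paper proves the whole theorem without these expansions and without these operations. In the first section, the two axioms of an $\ell$CEDS are written as the vanishing of two operators $E$ and $C$ on $A^{\otimes 3}$ (Lemma \ref{lemaxioms}).

The second section contains the proof. We measure the failure of the identity by an operator $R$ on trees, and by an operator $\rho$ on trees with an extra typed edge below the root.
\begin{itemize}
\item Across an edge, $\rho$ is an explicit linear expression in $E$ and $C$, as soon as $R$ vanishes above this edge (Lemma \ref{lemedge}).
\item At a root, $R$ is the derivation which extends $\rho$ (Lemma \ref{lemroot}).
\end{itemize}
These two facts give both directions of the equivalence (Theorem \ref{theomain}). For freeness, we define the morphism on sorted words $L_{w_1}\cdots L_{w_k}$ of left multiplications applied to a generator. These form a basis, so no consistency check is needed. The rule for exchanging two letters is the $\Phi$-pre-Lie identity itself, so the defining formula spreads from sorted words to all words. The link with ordinary pre-Lie algebras, which takes a further computation in \cite{Foissy}, also follows from the two lemmas (Corollary \ref{corprelie}).\\

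No outside result is used beyond linear algebra, but several ideas are borrowed. The product $\bullet$ on $A\otimes V$, and the induction on the tree which receives the grafts, come from \cite{Foissy}. The leg notation is that of Baaj and Skandalis \cite{BS}. Operators of the form ``multiplication plus derivation'' on a symmetric algebra appear in the work of Oudom and Guin \cite{OG}. The sorting argument is the easy half of the Poincar\'e--Birkhoff--Witt theorem. For ordinary pre-Lie algebras, bases of ordered monomials go back to Agrachev and Gamkrelidze \cite{AG} and to Segal \cite{Segal}; see \cite{AlKaabi,DL} for their relation with trees. What we add is the formula of Lemma \ref{lemedge}, and the resulting proof for an arbitrary $\Phi$.

\begin{notation}
We work over a field $\K$ of any characteristic. We fix a vector space $A$ of any dimension and a linear map $\Phi:A\otimes A\longrightarrow A\otimes A$. The flip of $A\otimes A$ is $\tau$. Composition of maps is written by juxtaposition, and the bracket of two endomorphisms is their commutator.
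\end{notation}

\section{Linear extended semigroups}

\subsection{Definition}

On $A^{\otimes 3}$, we put $\Phi_1=\Phi\otimes\id$, $\Phi_2=\id\otimes\Phi$, $\tau_1=\tau\otimes\id$ and $\tau_2=\id\otimes\tau$.

\begin{defi}\cite[Definition 1.8]{Foissy}
The pair $(A,\Phi)$ is an $\ell$CEDS if
\begin{align}
\label{EQbraid}\Phi_2\Phi_1\Phi_2&=\Phi_1\tau_2\Phi_1,\\
\label{EQcomm}\Phi_2\tau_2\tau_1\Phi_1&=\tau_1\Phi_1\Phi_2\tau_2.
\end{align}
\end{defi}

\subsection{Reformulation with the map $P$}

\begin{notation}
We put $P=\tau\Phi$ and write
\[P(a\otimes b)=\sum\hat a\otimes\hat b.\]
In \cite{Foissy}, $\hat a$ and $\hat b$ are denoted by $a''\triangleright b''$ and $a'\rightarrow b'$. For $i\neq j$, the endomorphism $P_{ij}$ of $A^{\otimes 3}$ applies $P$ to the factors $i$ and $j$, taken in this order, and puts the results back in the same places. We set
\begin{align*}
E&=P_{12}P_{13}P_{23}-P_{23}P_{12},&C&=P_{13}P_{23}-P_{23}P_{13}.
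\end{align*}
\end{notation}

\begin{lemma}\label{lemaxioms}
The pair $(A,\Phi)$ is an $\ell$CEDS if and only if $E=C=0$.
\end{lemma}

\begin{proof}
We have $\Phi_1=\tau_1P_{12}$ and $\Phi_2=\tau_2P_{23}$, and moving $\tau_i$ across a factor $P$ exchanges the indices $i$ and $i+1$ in this factor. Let $\sigma=\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$. Once the flips are moved to the left, the two sides of (\ref{EQbraid}) are $\sigma P_{12}P_{13}P_{23}$ and $\sigma P_{23}P_{12}$. The two sides of (\ref{EQcomm}) are $P_{32}P_{12}$ and $P_{12}P_{32}$, and their conjugates by $\tau_2$ are $P_{23}P_{13}$ and $P_{13}P_{23}$.
\end{proof}

\begin{remark}
The condition $E=0$ is the pentagon equation of \cite{BS}. Here $P$ need not be invertible.
\end{remark}

\section{Generalized pre-Lie algebras}

\subsection{Definition and defect operators}

Let $V$ be a vector space with bilinear products $\circ_a$ which depend linearly on $a\in A$. A morphism between two such spaces is a linear map which preserves every $\circ_a$.

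\begin{defi}\cite[Definition 2.1]{Foissy}\label{defiprelie}
The space $V$ is a $\Phi$-pre-Lie algebra if, for all $x,y,z\in V$ and $a,b\in A$, the expression
\[x\circ_a(y\circ_bz)-\sum(x\circ_{\hat a}y)\circ_{\hat b}z\]
is unchanged when the pairs $(a,x)$ and $(b,y)$ are exchanged.
\end{defi}

\begin{notation}
Let $W=A\otimes V$, and write $ax$ for $a\otimes x$. We define operators $L_u$ on $V$, linear in $u\in W$, and a bilinear product $\bullet$ on $W$ by
\begin{align*}
L_{ax}(z)&=x\circ_az,&ax\bullet by&=\sum\hat b\otimes(x\circ_{\hat a}y).
\end{align*}
For $u,v\in W$, we put $\lambda_u(v)=u\bullet v$ and $[u,v]=u\bullet v-v\bullet u$. The two defect operators are
\begin{align*}
R(u,v)&=[L_u,L_v]-L_{[u,v]}\in\End(V),\\
\rho(u,v)&=[\lambda_u,\lambda_v]-\lambda_{[u,v]}\in\End(W).
\end{align*}
The expression in Definition \ref{defiprelie} is $(L_{ax}L_{by}-L_{ax\bullet by})z$. Hence, $V$ is $\Phi$-pre-Lie if and only if $R=0$.
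\end{notation}

The next lemma is the only place where the operators $E$ and $C$ meet the products.

\begin{lemma}\label{lemedge}
Let $x,y,z\in V$ be such that $R(ax,by)z=0$ for all $a,b\in A$. Define three linear maps from $A^{\otimes3}$ to $W$ by their values on $t=a\otimes b\otimes c$:
\begin{align*}
\gamma(t)&=c\otimes(L_{ax}L_{by}-L_{ax\bullet by})z,\\
\beta(t)&=c\otimes\bigl((x\circ_ay)\circ_bz\bigr),\\
\beta'(t)&=c\otimes\bigl((y\circ_bx)\circ_az\bigr).
\end{align*}
Then
\begin{equation}\label{EQedge}
\rho(ax,by)(cz)=(\gamma C+\beta E-\beta'\tau_1E\tau_1)(t).
\end{equation}
\end{lemma}

\begin{proof}
The map $\gamma+\beta P_{12}$ sends $t$ to $c\otimes\bigl(x\circ_a(y\circ_bz)\bigr)$. Each product $\bullet$ applies $P$ to the $A$-components of its two arguments, and keeps the second output as its own $A$-component. Therefore,
\begin{align*}
ax\bullet(by\bullet cz)&=(\gamma+\beta P_{12})P_{13}P_{23}(t),&
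(ax\bullet by)\bullet cz&=\beta P_{23}P_{12}(t),
\end{align*}
which gives
\[ax\bullet(by\bullet cz)-(ax\bullet by)\bullet cz=(\gamma P_{13}P_{23}+\beta E)(t).\]
Let us exchange $(a,x)$ and $(b,y)$. This replaces $t$ by $\tau_1(t)$, $\beta$ by $\beta'\tau_1$ and, thanks to the hypothesis, $\gamma$ by $\gamma\tau_1$. So
\[by\bullet(ax\bullet cz)-(by\bullet ax)\bullet cz=(\gamma P_{23}P_{13}+\beta'\tau_1E\tau_1)(t).\]
The difference of the last two equalities is (\ref{EQedge}).
\end{proof}

\subsection{Structure on typed trees}

\begin{notation}
1. Let $\calD$ be a set. The space $\g=\g_{A,\calD}$ is spanned by the non-planar rooted trees whose vertices are decorated by $\calD$ and whose edges are typed by $A$, each tree being linear in each of its types. Once a basis of $A$ is chosen, the isomorphism classes of trees with types in this basis form a basis of $\g$. We grade $\g$ and $W=A\otimes\g$ by the number of vertices. Both spaces are also direct sums over the \emph{shapes}, that is, over the underlying rooted trees.

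2. Let $S(W)$ be the symmetric algebra of $W$. For $d\in\calD$, the linear map $B_d:S(W)\longrightarrow\g$ sends $a_1T_1\cdots a_kT_k$ to the tree with a root decorated by $d$, joined to the root of each $T_i$ by an edge of type $a_i$. A tree is determined by the decoration of its root and by the multiset of its typed branches, so
\begin{equation}\label{EQsum}
\g=\bigoplus_{d\in\calD}B_d(S(W)),\qquad\mbox{and each $B_d$ is injective.}
\end{equation}
The tree with a single vertex decorated by $d$ is $r_d=B_d(1)$.
\end{notation}

With these notations, the grafting products of \cite[Theorem 2.2]{Foissy} are given, for $u,w_1,\ldots,w_k\in W$, by
\begin{equation}\label{EQgraft}
L_uB_d(w_1\cdots w_k)=B_d(uw_1\cdots w_k)+\sum_{i=1}^kB_d\bigl(w_1\cdots(u\bullet w_i)\cdots w_k\bigr).
\end{equation}
This is a definition by induction, since $u\bullet w_i$ only involves graftings on smaller trees. The products $\circ_a$ and $\bullet$ are homogeneous.

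\begin{example}
For $x\in\g$, $a,b\in A$ and $d,d'\in\calD$,
\begin{align*}
x\circ_ar_d&=B_d(ax),&
x\circ_aB_d(br_{d'})&=B_d(ax\cdot br_{d'})+\sum B_d\bigl(\hat b\,B_{d'}(\hat ax)\bigr).
\end{align*}
\end{example}

\begin{lemma}\label{lemroot}
For any $\Phi$, and for all $u,v,w_1,\ldots,w_k\in W$,
\[R(u,v)B_d(w_1\cdots w_k)=\sum_{i=1}^kB_d\bigl(w_1\cdots(\rho(u,v)w_i)\cdots w_k\bigr).\]
\end{lemma}

\begin{proof}
On $S(W)$, let $m_u$ be the multiplication by $u$, and let $\partial_u$ be the derivation which extends $\lambda_u$. Then (\ref{EQgraft}) reads $L_uB_d=B_d(m_u+\partial_u)$. As $[m_u,m_v]=0$ and $[\partial_u,m_v]=m_{u\bullet v}$,
\[[m_u+\partial_u,m_v+\partial_v]-(m_{[u,v]}+\partial_{[u,v]})=[\partial_u,\partial_v]-\partial_{[u,v]}.\]
The right-hand side is a derivation, and its restriction to $W$ is $\rho(u,v)$.
\end{proof}

We can now prove Foissy's theorem.

\begin{theo}\label{theomain}
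Let $\calD$ be a nonempty set. The products (\ref{EQgraft}) make $\g_{A,\calD}$ a $\Phi$-pre-Lie algebra if and only if $(A,\Phi)$ is an $\ell$CEDS. In this case, $\g_{A,\calD}$ is free on the trees $r_d$: for any $\Phi$-pre-Lie algebra $V$ and any family $(v_d)_{d\in\calD}$ in $V$, there is a unique morphism $f:\g_{A,\calD}\longrightarrow V$ such that $f(r_d)=v_d$ for all $d$.
\end{theo}

\begin{proof}
$\Longrightarrow$. We may assume that $A\neq0$. Fix $d\in\calD$ and a nonzero $e\in A$. Since $R=0$, Lemma \ref{lemroot} with $k=1$ gives $\rho=0$. By Lemma \ref{lemedge}, applied to $x=z=r_d$ and $y=B_d(ex)$,
\begin{equation}\label{EQzero}
\gamma C+\beta E-\beta'\tau_1E\tau_1=0,
\end{equation}
where, by (\ref{EQgraft}),
\begin{align*}
\gamma(a\otimes b\otimes c)&=c\otimes B_d(ax\cdot by),\\
\beta(a\otimes b\otimes c)&=c\otimes B_d\bigl(b\,B_d(ax\cdot ex)\bigr)+c\otimes B_d\bigl(b\,B_d(ax\bullet ex)\bigr),\\
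\beta'(a\otimes b\otimes c)&=c\otimes B_d\bigl(a\,B_d(by)\bigr).
\end{align*}
Let $\beta_0$ be the first term of $\beta$. The tree in $\gamma$ branches at the root, the tree in $\beta_0$ branches only above the root, and the remaining trees do not branch. Separating the shapes in (\ref{EQzero}), we get $\gamma C=0$ and $\beta_0E=0$. The map $\gamma$ is injective, because $A\otimes x$ and $A\otimes y$ are in direct sum in $W$. The map $\beta_0$ is injective, because $ex$ is not a zero divisor in $S(W)$. So $C=E=0$, and Lemma \ref{lemaxioms} applies.\\

$\Longleftarrow$. Now $C=E=0$. We show that $R(u,v)z=0$ for all $u,v\in W$, by induction on the degree of the tree $z=B_d(c_1z_1\cdots c_kz_k)$, where $k\geqslant0$. The induction hypothesis allows us to apply Lemma \ref{lemedge} to each $z_i$, so $\rho(u,v)(c_iz_i)=0$. By Lemma \ref{lemroot}, $R(u,v)z=0$.\\

\textit{Freeness: uniqueness.} Choose a totally ordered basis $\calB$ of $W$, made of homogeneous elements. A \emph{word} is a sequence $(w_1,\ldots,w_k)$ of homogeneous elements of $W$, with $k\geqslant0$, and its degree is $1+\sum\deg w_i$. It is \emph{sorted} if its letters belong to $\calB$ and $w_1\leqslant\cdots\leqslant w_k$. By (\ref{EQgraft}),
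\[L_{w_1}\cdots L_{w_k}r_d\in B_d(w_1\cdots w_k)+\sum_{j<k}B_d(S^j(W)).\]
By (\ref{EQsum}) and triangularity, the elements $L_{w_1}\cdots L_{w_k}r_d$, for $d\in\calD$ and sorted words, form a homogeneous basis of $\g$.

For a linear map $f:\g\longrightarrow V$, put $\bar f=\id\otimes f$ and
\[\delta_d(w_1,\ldots,w_k)=f(L_{w_1}\cdots L_{w_k}r_d)-L_{\bar f(w_1)}\cdots L_{\bar f(w_k)}v_d.\]
The letters of a word have smaller degree than the word. So, by induction on the degree, there is exactly one linear map $f$ for which every $\delta_d$ vanishes on sorted words. A morphism sending each $r_d$ to $v_d$ has this property, hence is equal to this map.\\

\textit{Freeness: existence.} Let $f$ be the map just defined. The empty word gives $f(r_d)=v_d$. If $z=L_{w_1}\cdots L_{w_k}r_d$, then
\begin{equation}\label{EQmorph}
f(L_uz)-L_{\bar f(u)}f(z)=\delta_d(u,w_1,\ldots,w_k)-L_{\bar f(u)}\delta_d(w_1,\ldots,w_k).
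\end{equation}
Such elements $z$ span $\g$, so it is enough to show that every $\delta_d$ vanishes on all words. We use induction on the degree $n$ of the word, and then on its length $k$. By multilinearity, we may take the letters in $\calB$.

By (\ref{EQmorph}) and the induction on $n$, $f$ preserves all products of total degree less than $n$. As $\deg w_i+\deg w_{i+1}<n$, it follows that $\bar f([w_i,w_{i+1}])=[\bar f(w_i),\bar f(w_{i+1})]$. The relation $[L_u,L_v]=L_{[u,v]}$ holds in both $\g$ and $V$, so
\[\delta_d(\ldots,w_i,w_{i+1},\ldots)-\delta_d(\ldots,w_{i+1},w_i,\ldots)=\delta_d(\ldots,[w_i,w_{i+1}],\ldots).\]
The right-hand side is zero by the induction on $k$. We can therefore sort the word without changing the value of $\delta_d$, and this value is zero.
\end{proof}

\begin{remark}
If $\calD$ is empty, then $\g_{A,\calD}=0$ is the free $\Phi$-pre-Lie algebra on no generator, whatever $\Phi$ is. Thus Theorem \ref{theomain} contains all of \cite[Theorem 2.2]{Foissy}. There, the characteristic is zero and the axioms are recovered with three distinct decorations; neither condition is needed above.
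\end{remark}

\subsection{Links with ordinary pre-Lie algebras}

The first statement below is \cite[Proposition 2.4(1)]{Foissy}. The second is \cite[Proposition 2.4(3)]{Foissy}, with one generator in place of three.

\begin{cor}\label{corprelie}
\begin{enumerate}
\item If $(A,\Phi)$ is an $\ell$CEDS, then $(A\otimes V,\bullet)$ is a left pre-Lie algebra for every $\Phi$-pre-Lie algebra $V$.
\item If $(A\otimes\g_{A,\calD},\bullet)$ is a left pre-Lie algebra for some nonempty set $\calD$, then $(A,\Phi)$ is an $\ell$CEDS.
\end{enumerate}
\end{cor}

\begin{proof}
The left pre-Lie identity for $\bullet$ is the condition $\rho=0$. The first point follows from Lemmas \ref{lemaxioms} and \ref{lemedge}. For the second one, Lemma \ref{lemroot} gives $R=0$, and Theorem \ref{theomain} applies.
\end{proof}

\end{document}
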